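\documentclass[12pt,reqno,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,mathrsfs,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Permutation Mixtures and Exact Non-Equilibrium Steady States for Exclusion Processes with Long Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve a family of boundary-driven symmetric exclusion processes in which particles jump between all pairs of sites. The jump rates are the $1/\sinh^2$ couplings of the Inozemtsev spin chain, and the sites are placed at the minimum of an explicit convex energy. We show that the open process is intertwined with a closed exclusion process on a second set of sites. Its non-equilibrium steady state is therefore a mixture of product measures whose hidden parameter is a uniformly random injection. In the simplest case, every stationary probability is a permanent. The family contains diffusive chains with exponentially decaying rates, which have the nearest-neighbor process as a limit. It also contains chains with inverse-square rates and an anomalous current. We determine the probability of every configuration up to a polynomial factor and prove a large deviation principle for the density profile. The rate function is that of Derrida, Lebowitz and Speer in the diffusive regime, and a new explicit non-local functional in the inverse-square regime.
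\end{abstract}

\section{Introduction}

A conservative particle system coupled to two reservoirs at different densities settles into a non-equilibrium steady state (NESS). This state typically has long-range correlations, and much of our understanding of it rests on a few exact solutions. The standard example is the symmetric exclusion process on a chain. The matrix product ansatz \cite{DEHP} solves it and leads to the non-local large deviation functional of Derrida, Lebowitz and Speer \cite{DLS}.

A probabilistic description of such solutions has emerged recently. The NESS of the harmonic models is a mixture of inhomogeneous product measures with an ordered Dirichlet mixing law \cite{CFGGT,CFFGR}, and the parameters of the mixture evolve as a hidden Markov process \cite{GRvT}. Van Tol \cite{vT} explained this structure for generalized zero-range processes by applying the generator to a product measure and decomposing the result into single-site terms. He obtained new explicit steady states in this way.

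Mixture representations exist on general graphs, both for harmonic models \cite{GRvT} and for exclusion \cite{AFG}. In all these works, however, the mixing law is explicit out of equilibrium only on a chain with nearest-neighbor jumps. This restriction is discussed in \cite{AFG,RvT}. It matters in particular for exclusion with long jumps, which was proposed in \cite{BJ} as a model for developing a macroscopic fluctuation theory of superdiffusive systems. The zero-range process with long jumps has a product NESS, but for exclusion no explicit form is known \cite{BGJS}.\\

In this paper we give an exact solution with jumps of unbounded range. Its simplest case is as follows. Given $h>0$, let $\xi_1<\dots<\xi_N$ be the unique solution of
\begin{equation}\label{eq:selfdual}
\sum_{j\ne i}\frac1{\sinh(\xi_i-\xi_j)}=2h\sinh\xi_i,\qquad i=1,\dots,N.
\end{equation}
Sites $i$ and $j$ exchange their occupations at rate $\frac14\sinh^{-2}\frac{\xi_i-\xi_j}2$. Site $i$ is coupled at rates $he^{-\xi_i}$ and $he^{\xi_i}$ to reservoirs of densities $\rho_\ell$ and $\rho_r$. We prove that the NESS is
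\begin{equation}\label{eq:intro}
\mu=\frac1{N!}\sum_{\sigma\in S_N}\ \bigotimes_{i=1}^N
\mathrm{Bernoulli}\left(\frac{\rho_\ell\,e^{\xi_{\sigma(i)}}+\rho_r\,e^{\xi_i}}{e^{\xi_{\sigma(i)}}+e^{\xi_i}}\right).
\end{equation}
The parameter $h$ controls the range of the jumps. If $h$ is exponentially small in $N$, the sites form a regular lattice in the bulk and the reservoirs act only near the ends. If $h$ is of order $N$, the rates decay as the inverse square of the distance.

As in \cite{vT}, we start by applying the generator to an inhomogeneous product measure. For exclusion this leaves two-site terms in addition to the single-site terms. We show that both kinds are matched exactly by those of a second exclusion process, which has no reservoirs.

The solution requires the specific rates above. It does not cover the translation-invariant power-law model with exterior reservoirs studied in \cite{BJ}.

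\subsection{Summary of the main new results}

\begin{itemize}
\item[\textbf{1.}] \textbf{Propagation of mixtures:} Theorem \ref{thm:prop} intertwines the open process with a closed exclusion process on $M\ge N$ hidden sites. This is a long-range counterpart of the hidden processes of \cite{GRvT,vT}.

Several ingredients come from integrable systems. The rates are those of \cite{Ino}. Placing spins at the equilibrium positions of a classical gas is the idea behind the chains of \cite{Pol,FI}. Our equations for the positions are of the same type as the dual first-order equations for Calogero systems in a confining potential \cite{KP,GK}, and Lemma \ref{lem:kernel} resembles the kernel function identities for such systems \cite{Lan}. We are not aware of an earlier use of these structures for steady states.

\item[\textbf{2.}] \textbf{Exact NESS with long jumps:} Theorem \ref{thm:ness} gives the stationary measure and all its correlation functions, for every system size. To our knowledge, this is the first exact non-product NESS for a boundary-driven symmetric exclusion process with jumps of unbounded range. For nearest-neighbor jumps, a description by uniform permutations is known from \cite{CW}; see also \cite{WBE}. Open long-range spin chains built from reflections, as in \cite{BPS}, have couplings to mirror images. No such couplings appear here.

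\item[\textbf{3.}] \textbf{Diffusive and superdiffusive regimes:} Theorem \ref{thm:lattice} shows that, for exponentially small $h$, the model is a boundary-driven version of the homogeneous Inozemtsev exclusion process, with current of order $1/N$. Theorem \ref{thm:long} treats $h$ of order $N$, where the rates have inverse-square decay and the current is anomalous.

\item[\textbf{4.}] \textbf{Large deviations:} Theorem \ref{thm:point} determines the probability of each configuration up to a polynomial factor, uniformly in $h$. Theorem \ref{thm:ldp} deduces the large deviation principle (LDP) for the density profile. It gives the functional of \cite{DLS} whenever $h=o(N)$, and a new one-parameter family of functionals when $h/N$ has a positive limit. Macroscopic fluctuation theory for long-range Ginzburg--Landau dynamics is developed in \cite{BC,BGM}. Our functional provides an exact test case with exclusion and long-range correlations.
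\end{itemize}

\subsection{Organization of this paper}

Section \ref{sec:model} defines the processes, proves the intertwining and derives the NESS. Section \ref{sec:chain} studies the chain \eqref{eq:selfdual} in the two regimes. Section \ref{sec:ldp} contains the large deviation results.

\section{Long-range exclusion processes and propagation of mixtures}\label{sec:model}

\subsection{Definition of the processes}

Let $V=\{1,\dots,N\}$. A configuration is an element $\eta\in\{0,1\}^V$, and $\nu_\rho$ denotes the Bernoulli law with mean $\rho$. We fix $h>0$ and reservoir densities $0<\rho_\ell<\rho_r<1$. Set
\[
c(t):=\frac1{4\sinh^2(t/2)},\qquad k(t):=\frac1{1+e^{-t}}.
\]

\subsubsection{Rates in the bulk and at the boundary}

Given positions $\xi_1<\dots<\xi_N$, write $c_{ij}:=c(\xi_i-\xi_j)$. Let $\eta^{i,j}$ be $\eta$ with the occupations of $i$ and $j$ exchanged, and let $\eta^{i\to n}$ be $\eta$ with $\eta_i$ set to $n$. A reservoir of density $\rho$ acts at site $i$ through
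\[
(L_i^\rho f)(\eta):=\rho f(\eta^{i\to1})+(1-\rho)f(\eta^{i\to0})-f(\eta).
\]
The full generator is
\begin{equation}\label{eq:gen}
(Lf)(\eta):=\sum_{i<j}c_{ij}\bigl[f(\eta^{i,j})-f(\eta)\bigr]
+h\sum_{i\in V}\bigl(e^{-\xi_i}L_i^{\rho_\ell}f+e^{\xi_i}L_i^{\rho_r}f\bigr)(\eta).
\end{equation}
We denote its semigroup by $(S_t)_{t\ge0}$. The process is irreducible, so it has a unique stationary measure $\mu$.

\subsubsection{Positions and hidden sites}

Fix an integer $M\ge N$ and a number $\gamma\in\R$. The elements of $W:=\{1,\dots,M\}$ are called \emph{hidden sites}. We use $i,j$ for elements of $V$ and $a,b$ for elements of $W$. For $\xi_1<\dots<\xi_N$ and $\zeta_1<\dots<\zeta_M$, define
\begin{align*}
U(\xi,\zeta):={}&\sum_i(2h\cosh\xi_i-\gamma\xi_i)+\sum_a(2h\cosh\zeta_a+\gamma\zeta_a)
+\sum_{i,a}\log\cosh\frac{\xi_i-\zeta_a}2\\
&-\sum_{i<j}\log\sinh\frac{\xi_j-\xi_i}2-\sum_{a<b}\log\sinh\frac{\zeta_b-\zeta_a}2 .
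\end{align*}
Its partial derivatives are
\begin{equation}\label{eq:grad}
\begin{aligned}
\partial_{\xi_i}U&=2h\sinh\xi_i-\gamma+\frac12\sum_{b}\tanh\frac{\xi_i-\zeta_b}2-\frac12\sum_{j\ne i}\coth\frac{\xi_i-\xi_j}2,\\
\partial_{\zeta_a}U&=2h\sinh\zeta_a+\gamma+\frac12\sum_{j}\tanh\frac{\zeta_a-\xi_j}2-\frac12\sum_{b\ne a}\coth\frac{\zeta_a-\zeta_b}2.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:min}
The function $U$ has exactly one critical point, which is its minimizer.
\end{lemma}

\begin{proof}
The domain is open and convex. Every term of $U$ is convex and the sum of the $\cosh$ terms is strictly convex, so $U$ is strictly convex. Since $-\log\sinh(t/2)\ge-t/2$ for $t>0$, the $\cosh$ terms force $U\to\infty$ at infinity. Also $U\to\infty$ when two of the $\xi_i$, or two of the $\zeta_a$, approach each other. Hence a minimizer exists, and it is the only critical point.
\end{proof}

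\begin{definition}[Balanced exclusion process]\label{def:balanced}
Let $(\xi,\zeta)$ be the minimizer of $U$. The balanced exclusion process with parameters $(N,M,h,\gamma)$ is the process with generator \eqref{eq:gen} and positions $\xi$. We write
\[
\hat c_{ab}:=c(\zeta_a-\zeta_b),\qquad k_{ia}:=k(\xi_i-\zeta_a),\qquad
\theta_{ia}:=\rho_\ell+(\rho_r-\rho_\ell)k_{ia}.
\]
\end{definition}

The positions do not depend on the reservoir densities.

\subsection{Kernel identities}

The following lemma contains all the algebra we need. Identity \eqref{eq:pair} will match the two-site terms, and \eqref{eq:single} the single-site terms.

\begin{lemma}\label{lem:kernel}
For $i\ne j$ and $a\ne b$,
\begin{equation}\label{eq:pair}
c_{ij}(k_{ia}-k_{ja})(k_{ib}-k_{jb})=\hat c_{ab}(k_{ia}-k_{ib})(k_{ja}-k_{jb}).
\end{equation}
For all $i\in V$ and $a\in W$,
\begin{equation}\label{eq:single}
\sum_{j\ne i}c_{ij}(k_{ja}-k_{ia})+he^{\xi_i}(1-k_{ia})-he^{-\xi_i}k_{ia}
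=\sum_{b\ne a}\hat c_{ab}(k_{ib}-k_{ia}).
\end{equation}
\end{lemma}

\begin{proof}
Put $x_i=e^{\xi_i}$ and $y_a=e^{\zeta_a}$. Then $c_{ij}=x_ix_j/(x_i-x_j)^2$ and $k_{ia}=x_i/(x_i+y_a)$, so
\[
k_{ia}-k_{ja}=\frac{y_a(x_i-x_j)}{(x_i+y_a)(x_j+y_a)},\qquad
k_{ia}-k_{ib}=\frac{x_i(y_b-y_a)}{(x_i+y_a)(x_i+y_b)}.
\]
Both sides of \eqref{eq:pair} are therefore equal to
\[
\frac{x_ix_jy_ay_b}{(x_i+y_a)(x_i+y_b)(x_j+y_a)(x_j+y_b)}.
\]

For \eqref{eq:single}, set $u:=k_{ia}(1-k_{ia})=x_iy_a/(x_i+y_a)^2$. We have
\[
c_{ij}(k_{ja}-k_{ia})=u\left[\frac{x_j}{x_j-x_i}-\frac{x_j}{x_j+y_a}\right]
=\frac u2\left[\tanh\frac{\zeta_a-\xi_j}2-\coth\frac{\xi_i-\xi_j}2\right].
\]
Exchanging the roles of $\xi$ and $\zeta$ replaces $k_{ia}$ by $1-k_{ia}$. This gives
\[
-\hat c_{ab}(k_{ib}-k_{ia})=\frac u2\left[\tanh\frac{\xi_i-\zeta_b}2-\coth\frac{\zeta_a-\zeta_b}2\right].
\]
The reservoir terms are
\[
hx_i(1-k_{ia})-\frac h{x_i}k_{ia}=uh\Bigl(x_i+y_a-\frac1{x_i}-\frac1{y_a}\Bigr)
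=u\,(2h\sinh\xi_i+2h\sinh\zeta_a).
\]
Sum the first of these three formulas over $j\ne i$ and the second over $b\ne a$, and add the third. The missing terms $j=i$ and $b=a$ may be included in the two $\tanh$ sums, because they cancel each other. By \eqref{eq:grad}, the left side of \eqref{eq:single} minus the right side equals $u\,(\partial_{\xi_i}U+\partial_{\zeta_a}U)$, which is zero.
\end{proof}

\subsection{Propagation of mixtures}

For an injection $\sigma:V\to W$ and a set $B\subset W$ with $|B|=N$, define
\[
P_\sigma:=\bigotimes_{i\in V}\nu_{\theta_{i\sigma(i)}},\qquad
\mu_B:=\frac1{N!}\sum_{\sigma:\,\sigma(V)=B}P_\sigma .
\]

\begin{definition}[Hidden process]
The hidden process $(B(t))_{t\ge0}$ is the closed symmetric exclusion process on $W$ with $N$ particles and rates $\hat c_{ab}$. Writing $\tau_{ab}$ for the transposition of $a$ and $b$, its generator is
\[
(\mathscr Lf)(B):=\sum_{a<b}\hat c_{ab}\bigl[f(\tau_{ab}B)-f(B)\bigr].
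\]
\end{definition}

\begin{theorem}[Propagation of mixtures]\label{thm:prop}
For every balanced exclusion process, every $B\subset W$ with $|B|=N$, and every $t\ge0$,
\[
\mu_BS_t=\E_B\bigl[\mu_{B(t)}\bigr].
\]
\end{theorem}

\begin{proof}
Let $\delta:=\nu_{\rho_r}-\nu_{\rho_\ell}$ and $\nu_{ia}:=\nu_{\theta_{ia}}=\nu_{\rho_\ell}+k_{ia}\delta$. Denote by $P_\sigma^i$ the signed measure obtained from $P_\sigma$ by replacing the factor at $i$ with $\delta$. Define $P^{ij}_\sigma$ by replacing the factors at both $i$ and $j$. Inside the sums below, $a$ stands for $\sigma(i)$. Inside sums over pairs $i<j$, $b$ stands for $\sigma(j)$.

We first let $L$ act on measures. The reservoirs give
\[
P_\sigma L_i^{\rho_\ell}=-k_{ia}P_\sigma^i,\qquad P_\sigma L_i^{\rho_r}=(1-k_{ia})P_\sigma^i.
\]
An exchange between $i$ and $j$ replaces the factors $\nu_{ia}\otimes\nu_{jb}$ with $\nu_{jb}\otimes\nu_{ia}$. We sum over all $\sigma$ with range $B$. In this sum we may interchange the values $\sigma(i)$ and $\sigma(j)$, so we may use instead the factors
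\[
\nu_{ja}\otimes\nu_{ib}=\bigl(\nu_{ia}+(k_{ja}-k_{ia})\delta\bigr)\otimes\bigl(\nu_{jb}+(k_{ib}-k_{jb})\delta\bigr).
\]
Expanding the product, we obtain
\begin{align}
N!\,\mu_BL=\sum_{\sigma(V)=B}\Bigg\{&\sum_i\Bigl[\sum_{j\ne i}c_{ij}(k_{ja}-k_{ia})+he^{\xi_i}(1-k_{ia})-he^{-\xi_i}k_{ia}\Bigr]P_\sigma^i\nonumber\\
&-\sum_{i<j}c_{ij}(k_{ia}-k_{ja})(k_{ib}-k_{jb})P_\sigma^{ij}\Bigg\}.\label{eq:open}
\end{align}

Next we let a transposition of hidden sites act on $\sigma$. There are three cases.
\begin{itemize}
\item If neither hidden site is in the range of $\sigma$, nothing changes.
\item If $a=\sigma(i)$ and $a'$ is not in the range, then $P_{\tau_{aa'}\circ\sigma}-P_\sigma=(k_{ia'}-k_{ia})P_\sigma^i$.
\item If $a=\sigma(i)$ and $b=\sigma(j)$, then $\tau_{ab}$ replaces the factors at $i$ and $j$ with
\[
\nu_{ib}\otimes\nu_{ja}=\bigl(\nu_{ia}+(k_{ib}-k_{ia})\delta\bigr)\otimes\bigl(\nu_{jb}+(k_{ja}-k_{jb})\delta\bigr).
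\]
\end{itemize}
Adding these contributions gives
\begin{align}
\sum_{a'<b'}\hat c_{a'b'}\bigl(P_{\tau_{a'b'}\circ\sigma}-P_\sigma\bigr)
={}&\sum_i\Bigl[\sum_{a'\ne a}\hat c_{aa'}(k_{ia'}-k_{ia})\Bigr]P_\sigma^i\nonumber\\
&-\sum_{i<j}\hat c_{ab}(k_{ia}-k_{ib})(k_{ja}-k_{jb})P_\sigma^{ij}.\label{eq:closed}
\end{align}
By Lemma \ref{lem:kernel}, the right side of \eqref{eq:closed} is the expression in braces in \eqref{eq:open}. Summing over $\sigma$ with range $B$ yields
\[
\mu_BL=\sum_{a'<b'}\hat c_{a'b'}\bigl(\mu_{\tau_{a'b'}B}-\mu_B\bigr).
\]
Thus the finite matrix $\mathcal G(B,\eta):=\mu_B(\eta)$ satisfies $\mathcal GL=\mathscr L\mathcal G$. It follows that $\mathcal Ge^{tL}=e^{t\mathscr L}\mathcal G$, which is the claim.
\end{proof}

\subsection{The stationary measure}

\begin{theorem}[Exact NESS]\label{thm:ness}
The stationary measure of the balanced exclusion process is
\begin{equation}\label{eq:ness}
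\mu=\E\Bigl[\bigotimes_{i\in V}\nu_{\theta_{i\sigma(i)}}\Bigr],
\end{equation}
where $\sigma$ is a uniformly distributed injection from $V$ to $W$. For distinct sites $i_1,\dots,i_n$,
\begin{equation}\label{eq:corr}
\E_\mu[\eta_{i_1}\cdots\eta_{i_n}]=\frac{(M-n)!}{M!}\sum_{a_1,\dots,a_n\ \mathrm{distinct}}\theta_{i_1a_1}\cdots\theta_{i_na_n}.
\end{equation}
The mean current into the left reservoir is
\begin{equation}\label{eq:current}
J=(\rho_r-\rho_\ell)\,\frac hM\sum_{i,a}\frac1{e^{\xi_i}+e^{\zeta_a}}.
\end{equation}
\end{theorem}

\begin{proof}
The hidden process has symmetric rates, so the uniform law on $N$-element subsets of $W$ is stationary for it. By Theorem \ref{thm:prop}, the average of the measures $\mu_B$ is stationary for $L$. This average is \eqref{eq:ness}.

The restriction of $\sigma$ to $\{i_1,\dots,i_n\}$ is again a uniform injection, which gives \eqref{eq:corr}. Finally, $J=\sum_ihe^{-\xi_i}(\E_\mu[\eta_i]-\rho_\ell)$, and \eqref{eq:current} follows from the case $n=1$.
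\end{proof}

\begin{remark}[Long-range correlations]
The mean profile is $\bar\theta_i=M^{-1}\sum_a\theta_{ia}$. For $i\ne j$, formula \eqref{eq:corr} gives
\[
\Cov_\mu(\eta_i,\eta_j)=-\frac1{M(M-1)}\sum_a(\theta_{ia}-\bar\theta_i)(\theta_{ja}-\bar\theta_j).
\]
This is strictly negative for every pair of sites, since $\theta_{ia}$ is strictly decreasing in $a$.
\end{remark}

\begin{remark}[Several species]
The proofs do not use that a site has only two states. Suppose that sites exchange values in an arbitrary finite set, and that the reservoirs resample from arbitrary laws $\nu^\ell$ and $\nu^r$ of full support. Then Theorem \ref{thm:prop} and \eqref{eq:ness} hold with $\nu_{\theta_{ia}}$ replaced by $(1-k_{ia})\nu^\ell+k_{ia}\nu^r$.
\end{remark}

\section{The self-dual chain}\label{sec:chain}

From now on $M=N$ and $\gamma=0$. Then $U(\xi,\zeta)=U(\zeta,\xi)$, so $\zeta=\xi$ by Lemma \ref{lem:min}. Since $\frac12\coth\frac t2-\frac12\tanh\frac t2=1/\sinh t$, the equations $\nabla U=0$ reduce to \eqref{eq:selfdual}, and \eqref{eq:ness} becomes \eqref{eq:intro}. Equivalently,
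\begin{equation}\label{eq:per}
\mu(\eta)=\frac1{N!}\per\bigl(\nu_{\theta_{ij}}(\eta_i)\bigr)_{i,j=1}^N,
\end{equation}
where $\per$ denotes the permanent. The positions minimize
\begin{equation}\label{eq:energy}
\tfrac12U(\xi,\xi)=\sum_i2h\cosh\xi_i+\sum_{i<j}\log\coth\frac{\xi_j-\xi_i}2 .
\end{equation}
By uniqueness, they are symmetric: $\xi_{N+1-i}=-\xi_i$.

\subsection{Exponentially decaying rates}

The next theorem identifies a regime in which the model is a homogeneous chain driven at its ends. Its bulk rates are $c(\kappa(i-j))$, the couplings of \cite{Ino}.

\begin{theorem}[Lattice regime]\label{thm:lattice}
Fix $\kappa>0$, and set
\[
h=\frac{2e^{-\kappa(N+1)/2}}{1-e^{-\kappa}},\qquad \varepsilon:=-\log(1-e^{-2\kappa}).
\]
Below, $\asymp$ denotes two-sided bounds with constants depending only on $\kappa$.
\begin{itemize}
\item[(a)] For all $N$ and $i$, we have $|\xi_i-\kappa(i-\frac{N+1}2)|\le\varepsilon$. In particular, the reservoir rates satisfy $he^{-\xi_i}\asymp e^{-\kappa i}$ and $he^{\xi_i}\asymp e^{-\kappa(N+1-i)}$.
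\item[(b)] If $\min(i_N,N-i_N)\to\infty$ as $N\to\infty$, then $\xi_{i_N+1}-\xi_{i_N}\to\kappa$.
\item[(c)] The current satisfies $J\asymp(\rho_r-\rho_\ell)/N$.
\end{itemize}
\end{theorem}

\begin{proof}
\underline{Part (a):} Put $\xi_i^0:=\kappa(i-\frac{N+1}2)$ and
\[
\alpha_i:=\sum_{m\ge i}2e^{-\kappa m},\qquad T_i:=\sum_{m\ge i}\frac1{\sinh\kappa m}.
\]
Then $\alpha_i\le T_i\le e^\varepsilon\alpha_i$. Moreover, $he^{-\xi_i^0}=\alpha_i$, $he^{\xi_i^0}=\alpha_{N+1-i}$, and
\[
\sum_{j\ne i}\frac1{\sinh(\xi^0_i-\xi^0_j)}=T_{N+1-i}-T_i .
\]
Let $i$ maximize $\xi_i-\xi_i^0$, and call the maximum $t$. For $j\ne i$ we have $\xi_i-\xi_j\ge\xi_i^0-\xi_j^0$, and the two sides have the same sign. The function $1/\sinh$ is decreasing on each half-line. Hence \eqref{eq:selfdual} gives
\[
e^t\alpha_{N+1-i}-e^{-t}\alpha_i=2h\sinh\xi_i\le T_{N+1-i}-T_i\le e^\varepsilon\alpha_{N+1-i}-\alpha_i .
\]
This is impossible if $t>\varepsilon$. The lower bound follows from the symmetry of the positions.

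\underline{Part (b):} Summing \eqref{eq:selfdual} over the first $i$ sites gives
\[
\sum_{j\le i<l}\frac1{\sinh(\xi_l-\xi_j)}=h\sum_{j\le i}(e^{-\xi_j}-e^{\xi_j})\le e^\varepsilon\sum_{j\ge1}\alpha_j .
\]
All gaps $\xi_{i+1}-\xi_i$ are therefore at least some $d_*>0$ depending only on $\kappa$.

Let $\mathcal Z$ be the set of sequences $(z_m)_{m\in\Z}$ with $z_0=0$ such that, for all $m,n$,
\[
z_{m+1}-z_m\ge d_*,\qquad |z_m-z_n-\kappa(m-n)|\le2\varepsilon,\qquad\sum_{j\ne m}\frac1{\sinh(z_m-z_j)}=0 .
\]
The terms of the series decay exponentially, uniformly on $\mathcal Z$. So $\mathcal Z$ is compact for pointwise convergence. It is also invariant under $(z_m)\mapsto(z_{m+n}-z_n)$. By (a) and dominated convergence, every subsequential limit of $(\xi_{i_N+m}-\xi_{i_N})_m$ lies in $\mathcal Z$. It suffices to show that all gaps $d_m:=z_{m+1}-z_m$ of elements of $\mathcal Z$ equal $\kappa$.

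Choose $z\in\mathcal Z$ minimizing $d_0$. By shift invariance, $d_m\ge d_0$ for all $m$. Subtracting the equation at $0$ from the equation at $1$, we get
\begin{align*}
0={}&\sum_{m\ge1}\left[\frac1{\sinh(z_1-z_{1-m})}-\frac1{\sinh(z_0-z_{-m})}\right]\\
&+\sum_{m\ge1}\left[\frac1{\sinh(z_m-z_0)}-\frac1{\sinh(z_{m+1}-z_1)}\right].
\end{align*}
The brackets have the signs of $d_{-m}-d_0$ and $d_m-d_0$, respectively, so they are nonnegative and must all vanish. Thus the gaps of $z$ are constant, and the bound $|z_m-\kappa m|\le2\varepsilon$ forces $d_0=\kappa$. The same argument, with signs reversed, applies to an element maximizing $d_0$.

\underline{Part (c):} By (a), $h/(e^{\xi_i}+e^{\xi_j})\asymp1/(e^{\kappa i}+e^{\kappa j})$. This is summable over $i,j\ge1$, so the claim follows from \eqref{eq:current}.
\end{proof}

\begin{example}[Nearest-neighbor limit]
Fix $N$ and let $\kappa\to\infty$, so that $\varepsilon\to0$. By (a), $e^\kappa L$ converges to the generator of the nearest-neighbor exclusion process with bulk rate $1$ and reservoir rate $2$. Also $k_{ij}\to\one\{j<i\}+\frac12\one\{j=i\}$. Taking $\rho_\ell\to0$ and $\rho_r\to1$ in \eqref{eq:corr}, and summing over $a_1,a_2,\dots$ in turn, we obtain
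\[
\E_\mu[\eta_{i_1}\cdots\eta_{i_n}]=\prod_{l=1}^n\frac{i_l-l+\frac12}{N-l+1},\qquad i_1<\dots<i_n.
\]
This is the known product formula for these boundary rates; see \cite{AFG}.
\end{example}

\subsection{Inverse-square rates}

For $g>0$, define the probability density
\begin{equation}\label{eq:density}
\varrho_g(t):=\frac{2g}\pi\sqrt{(\sinh^2\beta-\sinh^2t)_+}\,,
\end{equation}
where $\beta=\beta(g)>0$ is fixed by $\int\varrho_g=1$. There is exactly one such $\beta$, because the integral increases continuously and strictly from $0$ to $\infty$ with $\beta$. Let $X_g:(0,1)\to(-\beta,\beta)$ be the quantile function of $\varrho_g$.

\begin{theorem}[Inverse-square regime]\label{thm:long}
Suppose that $h=h_N$ satisfies $h_N/N\to g\in(0,\infty)$. Then $\xi_{\lceil Nu\rceil}\to X_g(u)$ for every $u\in(0,1)$, and
\[
\frac J{N^2}\longrightarrow g(\rho_r-\rho_\ell)\iint\frac{\varrho_g(t)\varrho_g(t')}{e^t+e^{t'}}\,dt\,dt' .
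\]
\end{theorem}

\begin{proof}
Write $g_N=h_N/N$, $x_i=e^{\xi_i}$ and $\varrho^N=N^{-1}\sum_i\delta_{\xi_i}$. Multiply \eqref{eq:selfdual} by $x_i$ and sum over $i$. This gives
\[
h\sum_i(x_i^2-1)=\sum_{i<j}\frac{2x_ix_j}{x_i+x_j}\le\frac N2\sum_ix_i .
\]
By Cauchy--Schwarz and symmetry, $\int e^{2|t|}\varrho^N(dt)$ is bounded in $N$. Hence $(\varrho^N)$ is tight and $e^{|t|}$ is uniformly integrable. Let $\varrho$ be a subsequential limit.

For $0<\operatorname{Im}s<\pi$, set $G_N(s):=\int\varrho^N(dt)/\sinh(s-t)$. We use the identities
\begin{align*}
\frac1{\sinh(s-t)\sinh(s-t')}&=\frac{\coth(s-t)-\coth(s-t')}{\sinh(t-t')},\\
\sinh t\,\coth(s-t)&=\frac{\sinh s}{\sinh(s-t)}-\cosh t .
\end{align*}
Together with \eqref{eq:selfdual}, they give, for fixed $s$,
\begin{align*}
G_N(s)^2&=\frac2{N^2}\sum_i2h\sinh\xi_i\,\coth(s-\xi_i)+O(1/N)\\
&=4g_N\Bigl(G_N(s)\sinh s-\int\cosh t\,\varrho^N(dt)\Bigr)+O(1/N).
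\end{align*}
Define $\beta>0$ by $g\sinh^2\beta=\int\cosh t\,\varrho(dt)$. The limit $G(s)=\int\varrho(dt)/\sinh(s-t)$ then satisfies
\begin{equation}\label{eq:curve}
(G(s)-2g\sinh s)^2=4g^2(\sinh^2s-\sinh^2\beta).
\end{equation}

As $\epsilon\downarrow0$, the functions
\[
-\frac1\pi\operatorname{Im}\frac1{\sinh(t+\mathrm i\epsilon)}=\frac1\pi\,\frac{\cosh t\,\sin\epsilon}{\sinh^2t+\sin^2\epsilon}
\]
form a positive approximate identity. Thus the measures $\pi^{-1}|\operatorname{Im}G(t+\mathrm i\epsilon)|\,dt$ converge to $\varrho$. By \eqref{eq:curve}, their densities converge locally uniformly to the right side of \eqref{eq:density}. Since $\varrho$ has mass one, $\beta=\beta(g)$.

So $\varrho^N$ converges to $\varrho_g(t)\,dt$ along the full sequence. The quantiles converge because $X_g$ is continuous. The limit of the current follows from \eqref{eq:current} and uniform integrability.
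\end{proof}

\begin{remark}[Anomalous transport]
By Theorem \ref{thm:long}, the exchange rate between the sites $\lceil Nu\rceil$ and $\lceil Nv\rceil$ converges to $c(X_g(u)-X_g(v))$. As $v\to u$, this is asymptotic to $\varrho_g(X_g(u))^2/(u-v)^2$. Thus, on the macroscopic scale, $N^{-2}L$ has jump rates of order $|i-j|^{-2}$ with a smoothly varying prefactor. Its reservoir rates are of order $1/N$ throughout the chain, comparable to the total rate of macroscopic jumps, as in \cite{BJ}. Its stationary current is of order one, in contrast with the order $1/N$ of Theorem \ref{thm:lattice}.
\end{remark}

\section{Large deviations for the density profile}\label{sec:ldp}

We continue with the self-dual chain. Set $R:=1/\min(\rho_\ell,1-\rho_r)$ and
\[
\mathsf s(\rho|F):=\rho\log\frac\rho F+(1-\rho)\log\frac{1-\rho}{1-F}.
\]

\subsection{The probability of a single configuration}

We use two classical results on permanents of $N\times N$ matrices.
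\begin{itemize}
\item The van der Waerden inequality \cite{Ego,Fal} states that $\per D\ge N!/N^N$ for every doubly stochastic matrix $D$.
\item Bregman's inequality \cite{Bre} implies that a $0$--$1$ matrix with $m$ ones in each row has permanent at most $(m!)^{N/m}$.
\end{itemize}
Combining them with matrix scaling is a standard way to approximate permanents; see \cite{Bar}.

For $w\in(0,\infty)^N$ with $\sum_jw_j=N$, let $F_i^w:=N^{-1}\sum_j\theta_{ij}w_j$. Define
\[
\Phi_N(\eta):=\sup_w\frac1N\sum_{i=1}^N\bigl[\mathsf s(\eta_i|F_i^w)+\log w_i\bigr].
\]

\begin{theorem}[Pointwise variational formula]\label{thm:point}
For all $N$, all $h>0$ and all $\eta$,
\[
e^{-N\Phi_N(\eta)}\le\mu(\eta)\le(e\sqrt N)^{2R^2}\,e^{-N\Phi_N(\eta)}.
\]
The supremum defining $\Phi_N(\eta)$ is attained at some $w\in[1/R,R]^N$.
\end{theorem}

\begin{proof}
Let $A_{ij}:=\nu_{\theta_{ij}}(\eta_i)\in[1/R,1]$. If $\sum_jw_j=N$, then
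\[
(Aw)_i=N\nu_{F^w_i}(\eta_i)=Ne^{-\mathsf s(\eta_i|F_i^w)}\in[N/R,N].
\]
Hence $N\Phi_N(\eta)-N\log N$ is the supremum of the scale-invariant function
\[
w\mapsto\sum_j\log w_j-\sum_i\log(Aw)_i .
\]
On the simplex $\sum_jw_j=N$, this function tends to $-\infty$ at the boundary, so it has an interior maximizer $w$. By scale invariance all its partial derivatives vanish there, which gives
\[
\frac1{w_j}=\sum_i\frac{A_{ij}}{(Aw)_i}\in[1/R,R].
\]
The matrix $D_{ij}:=A_{ij}w_j/(Aw)_i$ is therefore doubly stochastic, with entries at most $R^2/N$. By \eqref{eq:per},
\[
\mu(\eta)=\frac{\per D}{N!}\prod_i\frac{(Aw)_i}{w_i}=\frac{N^N}{N!}\,\per D\ e^{-N\Phi_N(\eta)}.
\]
The van der Waerden inequality gives the lower bound.

For the upper bound, put $m:=\max(1,\lfloor N/R^2\rfloor)$. Then $D_{ij}\le1/m$ and $N/m\le2R^2$. Each row of $D$ is a convex combination of vectors with $m$ entries equal to $1/m$ and all other entries zero. The permanent is linear in each row. Bregman's inequality and the bound $m!\le e\sqrt m\,(m/e)^m$ therefore give
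\[
\per D\le m^{-N}(m!)^{N/m}\le e^{-N}(e\sqrt N)^{2R^2}.
\]
Since $N^N/N!\le e^N$, the upper bound follows.
\end{proof}

\subsection{The large deviation principle}

Let $\mathcal X$ be the set of measurable functions $\rho:(0,1)\to[0,1]$, with the weak-$*$ topology of $L^\infty$. This space is compact and metrizable. The empirical density is $\pi_N(u):=\eta_{\lceil Nu\rceil}$. Define the kernels
\[
K_0(u,v):=\one\{v<u\},\qquad K_g(u,v):=\frac1{1+e^{X_g(v)-X_g(u)}}\quad(g>0).
\]
Let $\mathcal W$ be the set of probability densities on $(0,1)$ that are bounded away from $0$ and $\infty$. For a kernel $K$ and $w\in\mathcal W$, set
\[
F_K^w(u):=\rho_\ell+(\rho_r-\rho_\ell)\int_0^1K(u,v)w(v)\,dv .
\]

\begin{theorem}[Large deviations of the NESS]\label{thm:ldp}
Suppose that $h_N/N\to g\in[0,\infty)$. Under $\mu$, the profile $\pi_N$ satisfies an LDP on $\mathcal X$ with speed $N$ and rate function
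\begin{equation}\label{eq:rate}
I_g(\rho)=\sup_{w\in\mathcal W}\int_0^1\Bigl[\mathsf s\bigl(\rho(u)\,\big|\,F^w_{K_g}(u)\bigr)+\log w(u)\Bigr]du .
\end{equation}
The unique zero of $I_g$ is $\bar\rho=F^1_{K_g}$, the profile associated with $w\equiv1$.
\end{theorem}

\begin{remark}
For $g=0$, the function $F=F^w_{K_0}$ increases from $\rho_\ell$ to $\rho_r$, and $w=F'/(\rho_r-\rho_\ell)$. Then \eqref{eq:rate} is the functional of \cite{DLS}. This case includes the lattice regime of Theorem \ref{thm:lattice}, for every $\kappa$. For $g>0$, the admissible profiles $F$ are superpositions of logistic fronts, and the last term of \eqref{eq:rate} penalizes the density of their centers.
\end{remark}

\begin{proof}
\underline{Convergence of the kernels:} Let $K^N(u,v):=k(\xi_{\lceil Nu\rceil}-\xi_{\lceil Nv\rceil})$. We claim that $K^N\to K_g$ in $L^1((0,1)^2)$. For $g>0$, this follows from Theorem \ref{thm:long} and dominated convergence.

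For $g=0$, fix $\beta>0$ and compare the minimum of \eqref{eq:energy} with its value at $N$ points of $[-\beta,\beta]$ with spacing $2\beta/N$. The function $\log\coth(t/2)$ is positive, decreasing and integrable on $(0,\infty)$. Hence
\[
\frac1{N^2}\sum_{i<j}\log\coth\frac{\xi_j-\xi_i}2\le\frac{2h_N}N\cosh\beta+\frac1{2\beta}\int_0^\infty\log\coth\frac t2\,dt .
\]
Letting $N\to\infty$ and then $\beta\to\infty$ shows that the left side tends to zero. For $t>0$ we have $1-k(t)=k(-t)\le e^{-t}\le\frac12\log\coth(t/2)$. So $\|K^N-K_0\|_1$ is at most $1/N$ plus that left side, which proves the claim.

\underline{Convergence of $\Phi_N$:} For a kernel $K$ with values in $[0,1]$, define
\[
\Psi_K(\rho,w):=\int_0^1\bigl[-\rho\log F^w_K-(1-\rho)\log(1-F^w_K)+\log w\bigr]du .
\]
Since $F_K^w$ takes values in $[\rho_\ell,\rho_r]$,
\begin{equation}\label{eq:lip}
|\Psi_K(\rho,w)-\Psi_{K'}(\rho,w)|\le R\,\|w\|_\infty\|K-K'\|_1 .
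\end{equation}
Let $\mathcal W_R\subset\mathcal W$ consist of the densities with values in $[1/R,R]$. Averaging $w$ over the intervals $((j-1)/N,j/N]$ leaves $F^w_{K^N}$ unchanged and, by Jensen's inequality, does not decrease $\int\log w$. Theorem \ref{thm:point} therefore gives
\begin{equation}\label{eq:two}
\Phi_N(\eta)=\sup_{w\in\mathcal W}\Psi_{K^N}(\pi_N,w)=\sup_{w\in\mathcal W_R}\Psi_{K^N}(\pi_N,w).
\end{equation}
Put $\Phi(\rho):=\sup_{w\in\mathcal W_R}\Psi_{K_g}(\rho,w)$. By \eqref{eq:lip} and \eqref{eq:two}, $\Phi_N(\eta)-\Phi(\pi_N)\to0$ uniformly in $\eta$.

The functions $F^w_{K_g}$ are nondecreasing with values in $[\rho_\ell,\rho_r]$. By Helly's theorem, the functions $\log[F^w_{K_g}/(1-F^w_{K_g})]$ form a relatively compact subset of $L^1$. The affine functionals $\Psi_{K_g}(\cdot,w)$ are thus equicontinuous on $\mathcal X$, and $\Phi$ is continuous.

Given $\rho\in\mathcal X$ and $w\in\mathcal W$, choose configurations $\eta^N$ whose profiles $\pi_N$ converge to $\rho$. Then
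\[
\Psi_{K_g}(\rho,w)=\lim_N\Psi_{K^N}(\pi_N,w)\le\lim_N\Phi_N(\eta^N)=\Phi(\rho).
\]
So the supremum defining $\Phi$ may be taken over all of $\mathcal W$.

\underline{Conclusion:} By Theorem \ref{thm:point},
\[
\mu(\eta)=2^{-N}\exp\{N(\log2-\Phi(\pi_N))+o(N)\}
\]
uniformly in $\eta$. Under the uniform measure on $\{0,1\}^V$, the profile $\pi_N$ satisfies an LDP with rate function $\int_0^1\mathsf s(\rho|\frac12)\,du$. This is Mogulskii's theorem \cite[Section 5.1]{DZ}. Since $\Phi$ is bounded and continuous, Varadhan's lemma \cite[Section 4.3]{DZ} gives the LDP under $\mu$, with rate function
\[
\int_0^1\mathsf s(\rho|\tfrac12)\,du-\log2+\Phi(\rho)=I_g(\rho).
\]
Finally, $I_g$ has a zero because $\mathcal X$ is compact. Choosing $w\equiv1$ gives $I_g(\rho)\ge\int_0^1\mathsf s(\rho|\bar\rho)\,du$, so the only zero is $\bar\rho$.
\end{proof}

\end{document}
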